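\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of Klazar's bounds on the growth\\ admitting
uncountably many permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klazar proved that, as the permitted exponential growth rate increases, the
number of closed permutation classes turns from countable to uncountable at a
point between $2$ and $2.33529\dots$. We give a short proof whose only
external ingredient is Higman's theorem for a finite alphabet.
\end{abstract}

\section{Introduction}

Write $S_n$ for the set of permutations of $\{1,\dots,n\}$ and $\prec$ for the
containment order on finite permutations, which we recall at the end of this
section. A set of permutations that is closed downwards under $\prec$ is a
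\emph{closed permutation class}, or just a \emph{class}. Let $K_\alpha$
consist of the classes $X$ with $|X\cap S_n|<\alpha^n$ for all large $n$, and
put
\[
\kappa=\inf\{\alpha>1:\ K_\alpha\text{ is uncountable}\}.
\]
The main theorem of Klazar \cite{klazar} states that
$2\le\kappa\le2.33529\dots$, the last number being the real root of
$x^5-x^4-2x^3-2x^2-x-1$. We prove it in the following form, since the smaller
upper bound takes less work.

\begin{theorem}\label{main}
Let $\beta=2.20556\dots$ be the real root of $x^3-2x^2-1$. Then
\[
2\le\kappa\le\beta<2.33529\dots.
\]
\end{theorem}

Neither bound is new. Vatter \cite{vatter} showed that $\kappa=\beta$, by a
much longer argument involving generalized grid classes and the substitution
decomposition; we do not reprove his inequality $\kappa\ge\beta$. The bound
$\kappa\ge2$ can also be derived from the theory of simple permutations, by
combining the theorems on their unavoidable substructures \cite{bhv,brv} with
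the finite basis theorem of Albert and Atkinson \cite{aa}.

The argument closest to ours is Klazar's own, which builds on Kaiser and
Klazar \cite{kk}. From these two papers we take the two configurations that
force $2^{n-1}$ patterns of length $n$, and the idea of splitting a
permutation into boundedly many pieces made of small blocks. Klazar then
bounds the interleaving of the pieces, refines them until they are intervals
in both coordinates, writes the permutation as a substitution, and transfers
this structure to the minimal forbidden permutations by a continuity lemma. In
Section~2 a single lemma on cutting point sets by parallel lines gives both
the pieces and the bound on their interleaving. We then record the
interleaving in the letters of a word and apply Higman's theorem to the whole
permutation. Refinement, substitution, the continuity lemma and Ramsey's
theorem are no longer needed. Our cutting lemma is modelled on the gridding
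arguments in \cite{hv,vatter,vatterEH}, where lines of both directions are
used together, and it uses the labels from Seidenberg's proof
\cite{seidenberg} of the Erd\H os--Szekeres theorem. The encoding is in the
spirit of Petkov\v sek's letter graphs \cite{petkovsek}.

The upper bounds in \cite{klazar} and \cite{vatter} come from exact
enumerations, by a transfer matrix and by computer respectively. In Section~3
a rough estimate takes their place. The ingredients of that section are known:
a variant of the antichain of Atkinson, Murphy and Ru\v skuc \cite{amr},
Klazar's graph argument showing that it is an antichain, the growth rate of
the increasing oscillation (see \cite{vatter}), and the fact that two added
points do not change a growth rate.

It remains to fix terminology. In all our point sets, no two points share a
horizontal or a vertical line. We identify a permutation $\pi$ with the set of
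points $(i,\pi(i))$. The \emph{pattern} of a finite point set is the
permutation obtained by replacing the coordinates with their ranks, and
$\sigma\prec\pi$ means that $\sigma$ is the pattern of a subset of $\pi$. A
class $X$ is determined by the set $M(X)$ of minimal permutations outside $X$.
This set is an \emph{antichain}, that is, no member contains another.

Nonempty point sets $A_1,\dots,A_k$ form an \emph{up-staircase} if each lies
wholly to the left of and below the next one, and a \emph{down-staircase} if
each lies wholly to the left of and above the next one. Both are called
\emph{staircases}. The \emph{inversion graph} $G(A)$ of a finite point set $A$
joins two points when the left one is the higher one. Its components form an
up-staircase. Indeed, a point lying horizontally between the ends of an edge
is adjacent to one of them, so each component consists of horizontally
consecutive points; and of two points in different components, the left one is
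the lower one.

\section{The lower bound in Theorem~\ref{main}}

Fix $n\ge2$ and put $N=4n^3$. Let $W_n$ be the set of all permutations, of any
length, that contain fewer than $2^{n-1}$ members of $S_n$. It is invariant
under the symmetries of the square. Our aim is to show that $W_n$ has no
infinite antichain. All lines drawn below avoid the points of the permutation
at hand, and a line \emph{cuts} a set if the set has points on both sides
of it.

\begin{lemma}\label{cut}
Let $\pi\in W_n$ and let $\mathcal F$ be a family of subsets of $\pi$, each
with at least two points, no $n$ of which form a staircase. Then fewer than
$N$ vertical lines suffice to cut every member of $\mathcal F$. The same holds
for horizontal lines.
\end{lemma}

\begin{proof}
By symmetry we need only treat vertical lines. Take a smallest sufficient set
of lines $\ell_1,\dots,\ell_r$, listed from left to right, and suppose that
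$r\ge N$. By minimality, for each $i$ some $A_i\in\mathcal F$ is cut by
$\ell_i$ and by none of the other lines. The $2n^3$ sets $A_2,A_4,\dots,A_N$
are then separated from one another by the odd-numbered lines.

Label each of these sets by the pair $(a,b)$, where $a$ and $b$ are the
lengths of the longest up-staircase and the longest down-staircase of members
of $\mathcal F$ ending with it. Since $1\le a,b<n$, some $2n$ of the sets have
the same label. None of them lies wholly below another, for the right one of
the two would then have a larger $a$ or a larger $b$.

Among the lowest points of these $2n$ sets, let $q$ be the highest. Each of
the other $2n-1$ sets has a point below $q$. It also has a point above $q$, as
it does not lie wholly below the set containing $q$. Choose $n-1$ of these
sets that are all to the left of $q$ or all to the right of $q$. Taking $q$
together with the lowest or the highest point of each chosen set, we get
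$2^{n-1}$ subsets of size $n$. Their patterns are distinct, because $q$ is
always the last point or always the first, and comparing the other points with
it recovers the choices. This contradicts $\pi\in W_n$.
\end{proof}

Call a point set \emph{tame} if it is the union of a (possibly empty)
staircase of sets with fewer than $n$ points each, and \emph{wild} otherwise.
A wild set has at least $n\ge2$ points.

\begin{lemma}\label{wild}
If $\pi\in W_n$, then no $n$ wild subsets of $\pi$ form a staircase.
\end{lemma}

\begin{proof}
Suppose that $A_1,\dots,A_n$ do. After a reflection we may assume that they
form an up-staircase. As $A_i$ is wild, some component of $G(A_i)$ has at
least $n$ points. Adding one adjacent vertex at a time, we find in $G(A_i)$
connected sets of all sizes $1,\dots,n$. Given a composition
$n=c_1+\dots+c_k$ into positive parts, take a connected set of size $c_i$ from
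$A_i$ for $i=1,\dots,k$. In the inversion graph of their union, the components
have sizes $c_1,\dots,c_k$ from left to right. Hence the $2^{n-1}$
compositions of $n$ give distinct patterns, contrary to $\pi\in W_n$.
\end{proof}

The next theorem is the only result that we use without proof.

\begin{theorem}[Higman \cite{higman}]\label{higman}
In every infinite sequence $w_1,w_2,\dots$ of finite words over a finite
alphabet there are indices $i<j$ such that $w_i$ is a (not necessarily
contiguous) subsequence of $w_j$.
\end{theorem}

\begin{proposition}\label{wqo}
The set $W_n$ contains no infinite antichain.
\end{proposition}

\begin{proof}
Let $\pi\in W_n$. By Lemmas~\ref{cut} and~\ref{wild}, we can cut all wild
subsets of $\pi$ by fewer than $N$ vertical lines. These lines divide $\pi$
into \emph{columns}, which are uncut and therefore tame. Write each column as
a staircase of \emph{blocks} with fewer than $n$ points each, and fix its
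direction, up or down.

For each of these vertical lines, consider the two-point subsets of $\pi$ that
it cuts. No two of them form a staircase, so by Lemma~\ref{cut} they can all
be cut by fewer than $N$ horizontal lines. All these horizontal lines together
divide $\pi$ into at most $N^2$ \emph{rows}, which we number from the bottom.
By construction,
\begin{equation}\label{rows}
\text{two points in the same row lie in the same column.}
\end{equation}

To each block assign a letter that records its pattern, the row numbers of its
points from left to right, and the direction of its column. These letters come
from a finite alphabet depending only on $n$. Reading the blocks from left to
right, we get a word $w(\pi)$. We fix one such word for each $\pi\in W_n$.

Suppose that $\sigma,\pi\in W_n$ and that $w(\sigma)$ is a subsequence of
$w(\pi)$. This matches the blocks of $\sigma$, in order, with distinct blocks
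of $\pi$ bearing the same letters. Send the $j$-th point of each block to the
$j$-th point of its match. This map preserves the horizontal order. It also
preserves the vertical order, because in both permutations the vertical order
of two points is decided by the same rules:
\begin{itemize}
\item in the same block, by the pattern of the block;
\item in different blocks and different rows, by the row numbers;
\item in different blocks and the same row, by their horizontal order and the
direction of the column that they share by (\ref{rows}).
\end{itemize}
Thus $\sigma\prec\pi$, and the proposition follows from Theorem~\ref{higman}.
\end{proof}

\begin{proposition}\label{basis}
If a class $X$ satisfies $|X\cap S_n|<2^{n-1}$ for some $n\ge2$, then $M(X)$
is finite.
\end{proposition}

\begin{proof}
We have $X\subseteq W_n$. The antichain $M(X)\cap W_n$ is finite by
Proposition~\ref{wqo}. If $\pi\in M(X)\setminus W_n$, choose in $\pi$ one
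occurrence of each of $2^{n-1}$ distinct members of $S_n$. The pattern of
their union is not in $W_n$, hence not in $X$, and by minimality it is $\pi$
itself. So $\pi$ has at most $n2^{n-1}$ points.
\end{proof}

If $1<\alpha<2$, then $\alpha^n<2^{n-1}$ for large $n$, and so $M(X)$ is
finite for every $X\in K_\alpha$. There are only countably many finite sets of
permutations. Hence $K_\alpha$ is countable and $\kappa\ge2$.

\section{The upper bound in Theorem~\ref{main}}

The \emph{increasing oscillation} is the set $P$ of the points
\[
p_i=\bigl(i+(-1)^i,\ i-(-1)^i\bigr),\qquad i=1,2,\dots.
\]
The difference $p_{i+1}-p_i$ is $(3,-1)$ or $(-1,3)$, and $p_{i+2}=p_i+(2,2)$.
So $p_i$ and $p_{i+1}$ form an inversion, while $p_j$ lies above and to the
right of $p_i$ whenever $j\ge i+2$. For $m\ge4$ let $\mu_m$ be the pattern of
$p_1,\dots,p_m$ together with the two \emph{extra points}
$p_1+(\frac12,\frac12)$ and $p_m+(\frac12,\frac12)$. For example,
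$\mu_4=236145$ and $\mu_5=2351674$.

\begin{lemma}\label{antichain}
If $\mu_k\prec\mu_m$, then $k=m$.
\end{lemma}

\begin{proof}
The graph $G(\mu_m)$ is the path $p_1\dots p_m$ with one more leaf attached to
each of $p_2$ and $p_{m-1}$. It is a tree with exactly two vertices of degree
greater than two, and their distance is $m-3$. A containment $\mu_k\prec\mu_m$
embeds $G(\mu_k)$ in $G(\mu_m)$. An embedding of one tree in another preserves
distances and does not decrease degrees, so $k-3=m-3$.
\end{proof}

\begin{lemma}\label{count}
The number $a_n$ of patterns of $n$-point subsets of $P$ is at most $\beta^n$.
\end{lemma}

\begin{proof}
A nonempty finite subset of $P$, listed by index, begins with a maximal run
$p_i,p_{i+1},\dots,p_{i+k-1}$, and its other points lie above and to the right
of this run. The pattern of the run depends only on $k$ and the parity of $i$,
and for $k\le2$ only on $k$. Hence, with $a_0=1$ and $a_j=0$ for $j<0$,
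induction on $n\ge1$ gives
\[
a_n\le a_{n-1}+a_{n-2}+2\sum_{k\ge3}a_{n-k}
\le\beta^n\Bigl(\frac1\beta+\frac1{\beta^2}+\frac2{\beta^3-\beta^2}\Bigr)
=\beta^n\,\frac{\beta^2+1}{\beta^3-\beta^2}=\beta^n.\qedhere
\]
\end{proof}

\begin{proposition}\label{uncountable}
The set $K_\alpha$ is uncountable whenever $\alpha>\beta$.
\end{proposition}

\begin{proof}
For $V\subseteq\{4,5,\dots\}$ let $X_V$ be the class of permutations contained
in some $\mu_m$ with $m\in V$. By Lemma~\ref{antichain}, $\mu_m\in X_V$ if and
only if $m\in V$, so these uncountably many classes are distinct.

Let $\pi\in X_V\cap S_n$ with $n\ge2$. An occurrence of $\pi$ in $\mu_m$ uses
at most two extra points, so deleting two suitable points of $\pi$ leaves the
pattern of a subset of $P$. This pattern and the coordinates in $\pi$ of the
two deleted points determine $\pi$. By Lemma~\ref{count},
\[
|X_V\cap S_n|\le n^4a_{n-2}\le n^4\beta^{n-2},
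\]
which is less than $\alpha^n$ for large $n$. Thus every $X_V$ lies in
$K_\alpha$.
\end{proof}

This gives $\kappa\le\beta$ and, together with Section~2, proves
Theorem~\ref{main}.

\end{document}
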